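\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\NN}{\mathcal{N}}
\title{Three-in-a-Tree by Adding Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-in-a-tree problem asks whether three given vertices of a graph lie
in a common induced tree. Chudnovsky and Seymour [\emph{Combinatorica} 2010]
characterized the negative instances. Lai, Lu, and Thorup [STOC 2020] refined
the characterization and decided the problem in $O(m\log^2 n)$ time on graphs
with $n$ vertices and $m$ edges.

We give a much shorter proof of the $O(m\log^2 n)$ bound that assumes neither
characterization. Its core is a rerouting lemma, which attaches a new terminal
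to a negative instance and keeps it negative. Repeating this as long as
possible produces a certificate for the negative answer. The algorithm
greedily grows an induced line graph, reads a candidate certificate off it,
and checks the candidate once.
\end{abstract}

\section{Introduction}

All graphs are finite, simple, and undirected. An instance of the
\emph{three-in-a-tree} problem is a graph $G$ with $n$ vertices and $m$ edges,
together with three vertices called \emph{terminals}. The task is to decide
whether some induced subgraph of $G$ is a tree through all three terminals.
Chudnovsky and Seymour~\cite{CS} did this in $O(mn^2)$ time. We give a new
proof of the following improvement.

\begin{thm}[Lai, Lu, and Thorup~\cite{LLT}]\label{thm:main}
The three-in-a-tree problem can be decided deterministically in
$O(m\log^2 n)$ time.
\end{thm}

\subsection{Significance and related work}

Theorem~\ref{thm:main} underlies the algorithms of~\cite{LLT} for detecting
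thetas, pyramids, and odd and even holes, and for recognizing perfect graphs.
The structure of the negative instances, known as an extended strip
decomposition, is also a basic tool for independent sets in graphs without
long claws~\cite{CPPT,GLMPPR}.

We know of two earlier proofs that this structure exists. The one in~\cite{CS}
exceeds twenty pages. The one in~\cite{LLT} has thirteen by its authors'
count, before the work on a near-linear implementation begins. Both grow a
decomposition of part of $G$, and most of their effort goes into classifying
how a new path can attach and repairing the decomposition afterwards. To make
the repairs fast, Lai et al.\ keep a fine and a coarse decomposition side by
side, supported by an incremental SPQR-tree, vertex recoloring, and searches
in augmented top trees.

\subsection{Techniques}

Our proof never repairs a decomposition, and it treats existence and
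computation separately.

For existence, we allow many terminals, no three of them in an induced tree.
Any three are then joined by three paths ending in a triangle. We show that a
new terminal can be attached at the triangle, together with the vertices that
could replace one of its corners, and still no three terminals lie in an
induced tree (Lemma~\ref{lem:add}). When no further terminal can be added, the
attachment sets already form the decomposition.

For computation, we may assume that the decomposition exists, because we check
the result at the end. We add ears to an induced line graph until none is
left, ignoring all vertices that attach in any other way. The line graph then
passes through every strip, and this is enough to recover the decomposition.

Several ingredients come from the earlier proofs. Our certificate is a version
of the extended strip decomposition of~\cite{CS}, with the pairwise condition
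used for ``taming'' nets in~\cite{LLT}. Rungs come from~\cite{CS} and the word
sapling from~\cite{LLT}. Our ears correspond to the ``solid'' paths
of~\cite{LLT}. The use of triconnectivity, and the idea of finding induced
paths by shortcutting a dynamic spanning forest, are also from~\cite{LLT},
where an auxiliary terminal appears in one case of \S4.2. The new parts are
the direct proof of Lemma~\ref{lem:add}, its use as the entire induction step,
and the recovery of the certificate from a single line graph.

\subsection{Road map}

Section~\ref{sec:back} fixes terminology and states the two general-purpose
algorithms that we cite. Section~\ref{sec:char} gives the characterization and
the algorithm, and reduces both to three lemmas. These are proved in
Sections~\ref{sec:exist}, \ref{sec:skel}, and~\ref{sec:read}.
Section~\ref{sec:end} has closing remarks.

\section{Background}\label{sec:back}

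\subsection{Preliminaries}

We identify an induced subgraph with its vertex set. We write $N(x)$ for the
set of neighbors of $x$, and $N(S)$ for the set of vertices outside $S$ with a
neighbor in $S$. Two sets are \emph{anticomplete} if they are disjoint and no
edge joins them. The subpath of a path $P$ between $x$ and $y$ is $P[x,y]$.
Suppose that a path $L$ starts outside $S$ and has a vertex with a neighbor in
$S$. The \emph{approach} of $L$ to $S$ is the initial segment of $L$ ending at
the first such vertex. It is disjoint from $S$.

We may assume that $G$ is connected, so $n=O(m)$. We may also assume that its
terminals $a,b,c$ are leaves, since moving each terminal to a new pendant
neighbor preserves the answer. Other graphs below have more than three
terminals, but terminals are always leaves.

A \emph{sapling} is an induced tree containing at least three terminals. A
\emph{route} is an induced path between two distinct terminals. A
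\emph{tripod} consists of three disjoint induced paths, its \emph{legs}, each
running from a terminal to a vertex called its \emph{tip}, such that the tips
form a triangle and there is no other edge between different legs. A tip is
not a leaf, so every leg has at least two vertices. The next observation is
standard; compare~\cite[Lemma~2.1]{LLT}.

\begin{lem}\label{lem:attach}
Let $P$ and $Q$ be disjoint induced paths such that the last vertex $x$ of $Q$
is its only vertex with a neighbor in $P$. Then $N(x)\cap P$ consists of two
adjacent vertices, or some induced tree in $P\cup Q$ contains $Q$ and both
ends of $P$.
\end{lem}

\begin{proof}
If the first and last neighbors of $x$ on $P$ are equal or nonadjacent, delete
the vertices of $P$ strictly between them.
\end{proof}

Hence every connected set with three terminals contains a sapling or a tripod,
and one can be found in linear time. Indeed, let $P$ be a shortest path
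between two of the terminals, and let $Q$ be the approach to $P$ of a shortest
path from the third.

In a graph with three designated vertices called \emph{roots}, a \emph{fan} of
a nonroot $v$ consists of three paths from $v$ to the roots that pairwise
share only $v$. By Menger's theorem, $v$ has a fan if and only if no set of at
most two other vertices meets all paths from $v$ to the roots.

\subsection{Two standard tools}

\begin{lem}[Holm et al.~\cite{HLT}; Alstrup et al.~\cite{AHLT}]\label{lem:dyn}
A spanning forest of an initially edgeless $n$-vertex graph can be maintained
deterministically in amortized $O(\log^2 n)$ time per edge insertion or
deletion, so that the distance in the forest between two given vertices
(possibly infinite) can be found in $O(\log n)$ time.
\end{lem}

Here~\cite{HLT} maintains the forest, changing $O(1)$ of its edges per update,
and~\cite{AHLT} answers distance queries in a forest under such changes.

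\begin{lem}[Di Battista and Tamassia~\cite{DT}; see also~\cite{HT,GM}]
\label{lem:tri}
Given a biconnected graph with $k$ edges and a vertex $s$, the vertices joined
to $s$ by three internally disjoint paths can be found deterministically in
$O(k\log k)$ time.
\end{lem}

\section{The characterization}\label{sec:char}

A \emph{chart} of $G$ is a triple $(C,e,\lambda)$ with $C\subseteq V(G)$. It
assigns to each $y\in C$ an unordered pair $e(y)$ of distinct objects, called
\emph{nodes}, and a possibly empty subset $\lambda(y)\subseteq e(y)$, subject
to the following conditions.
\begin{enumerate}[label=\emph{C\arabic*:},ref=C\arabic*,leftmargin=*]
\item\label{C1} Each terminal $t$ is in $C$, and some node of $\lambda(t)$
  belongs to no $\lambda(y)$ with $y\ne t$.
\item\label{C2} Vertices $x,y\in C$ with $e(x)\ne e(y)$ are adjacent if and
  only if $\lambda(x)\cap\lambda(y)\ne\varnothing$.
\item\label{C3} If $D$ is a component of $G-C$, then
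  $\lambda(x)\cap\lambda(y)\ne\varnothing$ for all $x,y\in N(D)$.
\end{enumerate}
We abbreviate the pair $\{u,v\}$ to $uv$. The vertices $y$ with $e(y)=uv$ may
be pictured as a strip between the nodes $u$ and $v$, with $\lambda(y)$
recording the ends of the strip at which $y$ sits.

\begin{thm}\label{thm:char}
$G$ has no sapling if and only if it has a chart.
\end{thm}

\subsection{Three major lemmas and the algorithm}

\begin{lem}\label{lem:exist}
If $G$ has no sapling, then it has a chart.
\end{lem}

A \emph{skeleton} is a simple graph $F$ whose \emph{edge} set is a set $X$ of
\emph{vertices} of $G$, such that the following hold.
\begin{enumerate}[label=\emph{S\arabic*:},ref=S\arabic*,leftmargin=*]
\item\label{S1} Two edges of $F$ share an end if and only if they are adjacent
  in $G$.
\item\label{S2} The terminals $a,b,c$ are edges of $F$ incident with three
  leaves of $F$, its roots. Adding a vertex adjacent to the three roots makes
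  $F$ biconnected.
\end{enumerate}
Thus $G[X]$ is the line graph of $F$. For example, a tripod is the line graph
of a subdivided $K_{1,3}$, which is a skeleton.

Let $\delta(f)$ be the set of edges at a vertex $f$ of $F$. A vertex $y$ of
$G-X$ is \emph{free} if $N(y)\cap X=\varnothing$, and is a \emph{port at $f$}
if $N(y)\cap X=\delta(f)$. There are two kinds of \emph{ears} between distinct
vertices $f$ and $f'$ of $F$.
\begin{itemize}
\item A \emph{long ear} is an induced path of $G$ from a port at $f$ to a port
  at $f'$ whose internal vertices are free.
\item A \emph{short ear} is a vertex $y$ of $G-X$ with
  $N(y)\cap X=\delta(f)\cup\delta(f')$, where $f$ and $f'$ are nonadjacent.
\end{itemize}
Neither $f$ nor $f'$ can be a root, since the only neighbor of each terminal
is in $X$. So we obtain a larger skeleton by \emph{adding} the ear to $F$ as
the edge sequence of a new path from $f$ to $f'$.

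\begin{lem}\label{lem:skel}
A sapling of $G$ or a skeleton without ears can be found in $O(m\log^2 n)$
time.
\end{lem}

\begin{lem}\label{lem:read}
There is an $O(m\log n)$-time procedure that, given $G$ and a skeleton without
ears, either gives up or returns a triple $(C,e,\lambda)$. If $G$ has no
sapling, then it returns a chart.
\end{lem}

\noindent\fbox{\emph{Algorithm A}}
\begin{enumerate}[label=\emph{Step A\arabic*:},ref=A\arabic*,leftmargin=*]
\item\label{A1} Apply Lemma~\ref{lem:skel}. If it finds a sapling, answer yes
  and stop.
\item\label{A2} Apply Lemma~\ref{lem:read} to the skeleton.
\item\label{A3} If the result is a chart, answer no. Otherwise answer yes.
\end{enumerate}

\subsection{Reducing Theorems~\ref{thm:main} and~\ref{thm:char} to the three
lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
One direction is Lemma~\ref{lem:exist}. For the other, suppose that $G$ has
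both a chart and a sapling $S$. Let $E=\{e(y):y\in S\cap C\}$. Say that a pair
$p\in E$ \emph{uses} a node $u$ if $e(y)=p$ and $u\in\lambda(y)$ for some
$y\in S\cap C$. There are at most $2|E|$ uses in all. Since $S$ has no
triangle, \ref{C2} shows that each node is used by at most two pairs.

Join two pairs of $E$ if they use a common node. The resulting graph is
connected. To see this, let $x,y\in S\cap C$ be the ends of a path of $S$ with
no internal vertex in $C$. By \ref{C2} and \ref{C3}, either $e(x)=e(y)$ or
$\lambda(x)$ meets $\lambda(y)$. So at least $|E|-1$ nodes are used twice. By
\ref{C1}, three other nodes are used once. This gives at least $2|E|+1$ uses,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm A is correct by Theorem~\ref{thm:char} and Lemma~\ref{lem:read}. It
remains to perform Step~\ref{A3} in $O(m\log n)$ time. Condition~\ref{C1} is
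checked directly, and the only-if part of \ref{C2} edge by edge. For the if
part, take each $y\in C$ and $u\in\lambda(y)$, and count the neighbors
$x\in C$ of $y$ with $u\in\lambda(x)$ and $e(x)\ne e(y)$. Compare this with
the number of all such $x\in C$, which can be tabulated by sorting. For
\ref{C3}, sets of size at most two intersect pairwise exactly when they have a
common element or are the three pairs of a three-element set. This is tested
in $O(|N(D)|)$ time for each $D$.
\end{proof}

\section{Proving Lemma~\ref{lem:exist}}\label{sec:exist}

\subsection{Adding one terminal}

Throughout this subsection, $J$ is a graph with any number of terminals and no
sapling. An \emph{exchange} of a tripod $T$ is a tripod that shares at least
two legs with $T$. Let $\hub(T)$ be the set of all tips of exchanges of $T$.
Every vertex of $\hub(T)$ is adjacent to at least two tips of $T$. In
particular, $\hub(T)$ contains no terminal and meets $T$ exactly in its tips.
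For a leg $L$, let $\nxt(L)$ be the set of vertices that come immediately
after $L$ on some route beginning with $L$.

\begin{lem}\label{lem:hub}
For any two legs $L_1,L_2$ of a tripod $T$, we have
$\hub(T)=\nxt(L_1)\cup\nxt(L_2)$. Hence every exchange of $T$ has the same hub
as $T$.
\end{lem}

\begin{proof}
Let $L_3$ be the third leg, let $t_i$ be the tip of $L_i$, and let
$A_i=L_i-t_i$. A vertex of the hub lies in $\nxt(L_i)$ for at least two
indices $i$, which gives one inclusion.

For the other, it suffices to consider $y\in\nxt(L_1)$ with
$y\notin\{t_2,t_3\}$. Then $y\notin T$. Take a route consisting of $L_1$
followed by a path $Q$ that starts at $y$. The only neighbor of $t_1$ in $Q$
is $y$, so $Q$ avoids $t_2$ and $t_3$. If some vertex of $Q$ has a neighbor in
$A_2\cup A_3$, replace $Q$ by its approach to $A_2\cup A_3$. The last vertex
$x$ of $Q$ cannot have neighbors in both $A_2$ and $A_3$, since $L_1\cup Q$
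and the approaches of $A_2$ and $A_3$ to $\{x\}$ would form a sapling. By
symmetry, assume that $Q$ is anticomplete to $A_2$.

Either $Q$ still ends at a terminal or $x$ has a neighbor in $A_3$. So
$Q\cup A_3$ contains an induced path $L$ from a terminal to $y$. On the route
$L_1\cup L_2$, only $t_1$ and $t_2$ can have neighbors in $L$. By
Lemma~\ref{lem:attach}, the approach of $L$ to this route ends at a common
neighbor of $t_1$ and $t_2$, which must be $y$. Thus $L_1,L_2,L$ form a tripod
and $y\in\hub(T)$.
\end{proof}

To \emph{attach a terminal to} a vertex set $M$ is to add a vertex $z$
adjacent to all of $M$, and a new terminal $z'$ adjacent only to $z$.

\begin{lem}\label{lem:add}
Attaching a terminal to the hub $M$ of a tripod of $J$ creates no sapling.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hub}, each vertex of $M$ is a tip of some tripod with hub
$M$. Every tripod $T$ with hub $M$ has the following property.
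\begin{itemize}
\item[$(*)$] Let $x$ be a vertex of a leg $L$ other than its tip. Let $R$ be a
  path from a terminal outside $L$ to a neighbor of $x$, with
  $|R\cap M|\le1$. Then $R\not\subseteq T$.
\end{itemize}
Indeed, a path of $T$ with at most one tip stays within one leg, and $x$ has
no neighbor in the other legs. We prove two claims by rerouting along a leg,
with $(*)$ certifying progress.

\medskip\noindent
Claim 1: \emph{No induced tree of $J$ contains two terminals and exactly one
vertex of $M$.}

Suppose that such a tree meets $M$ in $y$. Fix a tripod $T$ with hub $M$ that
has $y$ as a tip. Among the induced trees that contain two terminals and meet
$M$ exactly in $y$, choose $S$ with $|S\setminus T|$ minimum. After pruning,
$S$ consists of a route $P$ and a path $Q$ from a vertex $o$ of $P$ to $y$,
with $P\cap Q=\{o\}$. Possibly $o=y$.

Let $L$ be a leg of $T$ whose terminal is not in $S$. It contains a neighbor
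of $y$, so it has an approach $L'$ to $S$. Let $x$ be the last vertex of $L'$.
If $x$ had no neighbor in $P$, then $P$, $L'$, and the subpath of $Q$ from $o$
to the first neighbor of $x$ would form a sapling. So by
Lemma~\ref{lem:attach}, $N(x)\cap P$ consists of two adjacent vertices. Name
them $r',r$ and name the ends of $P$ as $p,q$, so that $p,r',r,o,q$ occur on
$P$ in this order. Possibly $r=o$, but $r'\ne o$.

If $x$ is the tip of $L$, then $L\cup P[r',p]$ is a route, so
$r'\in\nxt(L)\subseteq M$. This is impossible because $r'\ne y$. Hence $x$ is
not the tip, and $L'$ avoids $M$. Put
\[
S'=\begin{cases}
L'\cup P[r,q]\cup Q & \text{if $x$ has no neighbor in $Q-o$,}\\
L'\cup P[p,r']\cup Q[x',y] & \text{if $x'$ is the neighbor of $x$ in $Q-o$
closest to $y$.}
\end{cases}
\]
Then $S'\subseteq S\cup T$ is an induced tree that contains two terminals and
meets $M$ exactly in $y$. It omits $P[p,r']$ or $P[r,q]$, and by $(*)$ each of
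these has a vertex outside $T$. This contradicts the choice of $S$.

\medskip\noindent
Claim 2: \emph{$J$ has no two anticomplete paths, each from a terminal to
$M$.}

Suppose that $R_1,R_2$ are such paths. We may take each $R_i$ to be induced
and to meet $M$ only in its last vertex $y_i$. Fix a tripod $T$ with hub $M$
that has $y_1$ as a tip. Keeping $y_1$ and $y_2$, choose the paths with
$|(R_1\cup R_2)\setminus T|$ minimum. Let $L$ be a leg whose terminal is on
neither path, let $L'$ be its approach to $R_1\cup R_2$, and let $x$ be the
last vertex of $L'$.

If $x$ had neighbors on both paths, then $L'$ and their approaches to $\{x\}$
would form a sapling. So $x$ has neighbors on just one of them, say $R_i$. It
follows that $x$ is not a tip. Indeed, $y_2$ is adjacent to two tips but not
to $y_1$, so each tip other than $y_1$ is adjacent to both $y_1$ and $y_2$.
Thus $L'$ avoids $M$. By Lemma~\ref{lem:attach} and Claim~1, $N(x)\cap R_i$
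consists of two adjacent vertices $r',r$, with $r'$ closer to the terminal $p$
of $R_i$. Replace $R_i[p,r']$ by $L'$. By $(*)$, this contradicts the choice
of the paths.

\medskip
Now let $S$ be a sapling of the enlarged graph. It contains $z$ and two
terminals of $J$. Each component of $S-\{z,z'\}$ has exactly one vertex in
$M$. Claim~1 forbids the two terminals to lie in the same component, and
Claim~2 forbids them to lie in different ones.
\end{proof}

\subsection{Adding all terminals}\label{sec:all}

Assume that $G$ has no sapling. Let $\NN$ be a list of subsets of $V(G)$,
whose entries we call nodes. Form $G(\NN)$ by attaching a terminal to each
node $u$, through new vertices $z_u$ and $z'_u$. The terminals of $G(\NN)$ are
just the vertices $z'_u$.

Start with the three nodes $\{a\},\{b\},\{c\}$, called the root nodes. As long
as some tripod of $G(\NN)$ has its hub inside $V(G)$, append this hub to
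$\NN$. By Lemma~\ref{lem:add}, $G(\NN)$ never has a sapling. In particular no
vertex lies in three nodes, so the process stops. Let $\NN$ be the final list.

\begin{lem}\label{lem:max}
A connected set $Y\subseteq V(G)$ with at most one vertex in each node meets
at most two nodes.
\end{lem}

\begin{proof}
Suppose that $Y$ meets three nodes. Together with the six vertices added for
these nodes, $Y$ contains a tripod. Each $z_u$ has at most one neighbor in
$Y$. So the tips lie in $Y$, and no vertex outside $G$ is adjacent to two of
them. The hub is therefore inside $V(G)$, and the process would not have
stopped.
\end{proof}

Let $\lambda(y)$ be the set of nodes containing $y$, and let $U$ be the union
of all nodes. For distinct nodes $u$ and $v$, a \emph{$uv$-link} is an induced
path of $G$ that meets $u$ exactly in its first vertex and $v$ exactly in its
last vertex. It may be a single vertex. A \emph{$uv$-rung} is a $uv$-link that
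meets no other node.

\begin{lem}\label{lem:rung}\leavevmode
\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item\label{r1} Each $y\in U$ is an end of a rung, and all rungs with end $y$
  join the same pair of nodes. Call this pair $e(y)$. It contains
  $\lambda(y)$.
\item\label{r2} If $x,y\in U$ share no node and are joined by a path of $G$
  with no internal vertex in $U$, then they are the ends of a rung. In
  particular, $e(x)=e(y)$.
\item\label{r3} If $x,y\in U$ share a node and $e(x)\ne e(y)$, then they are
  adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{r2}), a shortest such path is a rung by Lemma~\ref{lem:max}. The
last sentence of (\ref{r2}) will follow from (\ref{r1}).

For (\ref{r1}), if $y$ lies in two nodes, then $y$ itself is the only rung
containing $y$. So let $\lambda(y)=\{u\}$. Some path of $G$ from $y$ to
another node meets $u$ only in $y$. If $u$ is a root, this holds because $G$
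is connected. Otherwise, just before $u$ was appended, $y$ was a tip of a
tripod with hub $u$, and we follow its leg from $y$ until it is about to leave
$G$. Cut the path at its first vertex in $U\setminus\{y\}$. The preceding
paragraph then gives a rung with end $y$. If $y$ were an end of a $uv$-rung
and of a $uw$-rung with $v\ne w$, their union would violate
Lemma~\ref{lem:max}.

For (\ref{r3}), let $u$ be the shared node. Take a $uv$-rung $R_x$ starting at
$x$ and a $uw$-rung $R_y$ starting at $y$, so $v\ne w$. They are not
anticomplete, for otherwise they would form a sapling with
$z_u,z_v,z_w,z'_u,z'_v,z'_w$. If $x$ and $y$ are nonadjacent, it follows that
$R_x\cup(R_y-y)$ or $(R_x-x)\cup R_y$ is connected and meets each of $u,v,w$
exactly once. This violates Lemma~\ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Call a component $D$ of $G-U$ \emph{spanning} if two vertices of $N(D)$ share
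no node. By Lemma~\ref{lem:rung}(\ref{r2}), these two vertices have
$\lambda$-values $\{u\}$ and $\{v\}$ for some $u\ne v$. Every $y\in N(D)$ then
has $e(y)=uv$: either $\lambda(y)=uv$, or Lemma~\ref{lem:rung}(\ref{r2})
applies to $y$ and one of the two. Put $e(y)=uv$ for all $y\in D$ as well.

Let $C$ consist of $U$ and the spanning components. The root nodes give
\ref{C1}. Lemma~\ref{lem:rung} gives \ref{C2} within $U$. A vertex of
$C\setminus U$ has empty $\lambda$-value and the same pair as all its
neighbors, so \ref{C2} holds throughout $C$. Finally, \ref{C3} holds because
the components of $G-C$ are the nonspanning components of $G-U$.
\end{proof}

\subsection{Two properties of this chart}

Section~\ref{sec:read} needs two further facts. Let $H$ be the simple graph on
the nodes whose edges are the pairs $e(y)$ with $y\in C$. Its roots are the
root nodes. By construction, $uv$ is an edge of $H$ if and only if there is a
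$uv$-rung. Every vertex $y$ of such a rung is in $C$ and has $e(y)=uv$.

\begin{lem}\label{lem:link}
Let $P$ be a $uv$-link. Each node other than $u,v$ that meets $P$ does so in
exactly the two ends of an edge, and different nodes give different edges.
Deleting these edges cuts $P$ into rungs, so the nodes meeting $P$ form, in
order, a path of $H$ from $u$ to $v$.
\end{lem}

\begin{proof}
If $w\ne u,v$ meets $P$, apply Lemma~\ref{lem:attach} to the route
$z'_uz_uPz_vz'_v$ and the path $z'_wz_w$. If two nodes $w,w'$ gave the same
edge, the part of $P$ before that edge would meet each of $u,w,w'$ exactly
once, and so would extend to a sapling of $G(\NN)$. The last sentence follows.
\end{proof}

\begin{lem}\label{lem:fan}
Every nonroot node has a fan in $H$.
\end{lem}

\begin{proof}
A nonroot node $u$ was appended as the hub of a tripod whose terminals belong
to three earlier nodes $v_1,v_2,v_3$. The tripod contains $z_w$ for no other
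node $w$, since a route through $z_w$ together with $z'_w$ would be a sapling.
So any two of its legs, restricted to $G$, form a $v_iv_j$-link that meets $u$
in the two tips. By Lemma~\ref{lem:link}, the legs give three paths of $H$
from $u$ to $v_1,v_2,v_3$ that pairwise share only $u$.

Suppose that $|Z|\le2$ and some component of $H-Z$ has no root. Let $u$ be its
earliest node. One of the three paths from $u$ avoids $Z$ and leads to an
earlier node of the same component, a contradiction.
\end{proof}

\section{Proving Lemma~\ref{lem:skel}}\label{sec:skel}

Find a sapling or a tripod in linear time. In the second case we have an
initial skeleton $F$. We first exhaust the long ears and then the short ones.

Let $F'$ arise from $F$ by adding an ear $Y$. Intersecting neighborhoods with
$X$ shows the following.
\begin{itemize}
\item[$(**)$] A port of $F'$ at a vertex $f$ of $F$ is a port of $F$ at $f$.
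  All other ports of $F'$, and all free vertices of $F'$, are free for $F$.
\end{itemize}

\begin{lem}\label{lem:mono}
If a port $y$ of $F$ is an end of a long ear of $F'$, then it is an end of a
long ear of $F$.
\end{lem}

\begin{proof}
Let $y$ be a port at $f$, and let $Y'$ be the ear of $F'$, with other end
$y'$. If $y'$ is a port at a vertex of $F$, then $Y'$ is an ear of $F$ by
$(**)$. Otherwise $Y$ is long and $y'$ has two neighbors on $Y$. Name the ends
of $Y$ as $y_1,y_2$ so that $y_2$ is not a port of $F$ at $f$. The set
$Y'\cup(Y-y_1)$ is connected, and its vertices other than $y$ and $y_2$ are
free for $F$. A shortest path in it from $y$ to $y_2$ is the required ear.
\end{proof}

\subsection{Long ears}

We \emph{visit} each vertex $f$ of the growing skeleton once. The visit runs
through the ports $y$ at $f$. If $y$ is currently an end of a long ear, we add
one such ear. By $(**)$ and Lemma~\ref{lem:mono}, after the visit no port at
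$f$ is ever again an end of a long ear. So no long ear remains when all
vertices have been visited.

\paragraph{Updating the ports.}
Suppose that an ear $Y$ is added between $f$ and $f'$, and let $y$ be outside
$X\cup Y$. If $y$ was free and has a neighbor in $Y$, it becomes a port
exactly when $N(y)\cap Y$ consists of two consecutive vertices. If $y$ was a
port at $g$, it stays one exactly when $N(y)\cap Y$ is the set of new edges at
$g$. If $y$ was neither free nor a port, it remains so by $(**)$. Thus we need
only scan the neighbors of $Y$ and the lists of ports at $f$ and $f'$. A port
on these lists is adjacent to $Y$ or is lost for good. As the added ears are
disjoint, the total time is $O(m)$.

\paragraph{Finding an ear.}
Call a vertex \emph{active} if it is free or is a port at a vertex whose visit
has not begun. Let $\Gamma$ be the graph on $V(G)$ and one extra vertex $s$
that has the edges of $G$ between active vertices and an edge from $s$ to each
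active port. An inactive vertex never becomes active, and a port never becomes
free. So building and maintaining $\Gamma$ takes $O(m)$ edge updates. We keep
a spanning forest of $\Gamma$ by Lemma~\ref{lem:dyn}, in $O(m\log^2 n)$ total
time. Let $d(x)$ be the distance from $x$ to $s$ in this forest.

During the visit of $f$, the far end of any long ear starting at a port $y$ at
$f$ is active. So such an ear exists only if $y$ has a neighbor in $G$ with
finite $d$. In that case put $y_0=y$, and repeatedly let $y_{i+1}$ be a
neighbor of $y_i$ in $G$ with minimum $d$, stopping once $y_{i+1}$ is a port.
A free vertex is not adjacent to $s$, so its parent in the tree rooted at $s$
is a neighbor in $G$. Hence $d(y_1)>d(y_2)>\cdots$, and the walk ends at an
active port, which is not a port at $f$. For $j>i+1$ we have
$d(y_j)<d(y_{i+1})$, so $y_j$ is not adjacent to $y_i$. The walk is therefore
a long ear.

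Each vertex is tried as $y_0$ at most once and lies on at most one added ear.
So we make $O(m)$ distance queries in all.

\subsection{Short ears}

Adding a short ear creates no vertex of $F$, so it creates no new ear of
either kind. It therefore suffices to test each $y\notin X$ once, adding it if
it is currently a short ear.

Suppose that $N(y)\cap X=\delta(f)\cup\delta(f')$ with $f,f'$ nonadjacent. Fix
any edge of $F$ in this set. One of its two ends is, say, $f$. Then $f'$ is an
end of any edge in the set that is not incident with $f$. This leaves at most
four candidates for $\{f,f'\}$. For each, we check that every edge in
$N(y)\cap X$ has exactly one end in $\{f,f'\}$ and that
$|N(y)\cap X|=|\delta(f)|+|\delta(f')|$. The test takes $O(|N(y)|)$ time. This
completes the proof of Lemma~\ref{lem:skel}.

\section{Proving Lemma~\ref{lem:read}}\label{sec:read}

Let $F$ be a skeleton without ears, with edge set $X$. A \emph{cover} of a set
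of pairs is a set meeting each of the pairs. The procedure is as follows. It
gives up if some $\varepsilon(x)$ is not a pair or some vertex is assigned two
different pairs.

\medskip
\noindent\fbox{\emph{Subroutine B}}
\begin{enumerate}[label=\emph{Step B\arabic*:},ref=B\arabic*,leftmargin=*]
\item\label{B1} Let $W$ consist of the roots of $F$ and its vertices that have
  a fan. If both ends of $x\in X$ are in $W$, let $\varepsilon(x)$ be this
  pair of ends. Otherwise let $\varepsilon(x)$ be the neighborhood in $F$ of
  the component of $F-W$ containing an end of $x$.
\item\label{B2} For $y\in V(G)$, let
  $\Sigma(y)=\{\varepsilon(x):x\in N(y)\cap X\}$. If $y$ is a terminal, let
  $\mu(y)$ consist of its root. Otherwise let $\mu(y)$ be the minimum-size
  cover of $\Sigma(y)$ if this is unique and has size at most two, and let
  $\mu(y)=\varnothing$ if not. Call $y$ \emph{blank}, \emph{single}, or
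  \emph{double} according as $|\mu(y)|$ is $0$, $1$, or $2$.
\item\label{B3} A \emph{block} is either two adjacent singles, or a component
  of the subgraph induced by the blanks together with the singles adjacent to
  it. \emph{Accept} a block $B$ if its singles have exactly two $\mu$-values
  $\{u\},\{v\}$, and either $B$ contains a terminal or
  $|\bigcup_{y\in B}\Sigma(y)|\ge4$. In that case assign the pair $uv$ to all
  vertices of $B$. Assign to each double $y$ the pair $\mu(y)$.
\item\label{B4} Return the vertices that were assigned a pair, their pairs,
  and their $\mu$-values.
\end{enumerate}

Step~\ref{B1} applies Lemma~\ref{lem:tri} to the biconnected graph of
\ref{S2}, with $s$ the added vertex. In Step~\ref{B2}, branching at most twice
on an uncovered pair finds all minimal covers of size at most two. The blocks
have total size $O(m)$, and Step~\ref{B3} needs at most four members of each
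$\Sigma(y)$. With sorting to remove repeated pairs, the time is $O(m\log n)$.

From now on $G$ has no sapling. We show that Subroutine B returns the chart
$(C,e,\lambda)$ of \S\ref{sec:all}, up to the names of the nodes.

\subsection{Step~\ref{B1} finds the nodes}

A \emph{traversal} is a path of $F$ between two distinct roots. By \ref{S2},
every edge of $F$ lies on a traversal. By \ref{S1}, the edges of a traversal
form a link between two root nodes.

\begin{lem}\label{lem:star}
If a node $u$ meets $X$, then $u\cap X=\delta(f)$ for a vertex $f$ of $F$.
Different nodes give different vertices.
\end{lem}

\begin{proof}
The root nodes give the roots of $F$. Let $u$ be another node. By
Lemma~\ref{lem:link}, a traversal has either no edge in $u$ or exactly two,
which are consecutive. In the second case, \emph{mark} their common end. Every
edge in $u\cap X$ then has a marked end.

Let $f$ be marked by a traversal $P$, and let $x\in\delta(f)$ be outside $P$.
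By \ref{S2}, $F-f$ has a path from the other end of $x$ to a root. Follow this
path, but if it meets $P$, continue from there along $P$ away from $f$.
Together with $x$ and one of the two halves into which $f$ divides $P$, this
gives a traversal. That half has exactly one edge in $u$, namely its edge at
$f$. So $x\in u$, and hence $\delta(f)\subseteq u$.

If two vertices were marked, then \ref{S2} and Menger's theorem would give
disjoint paths of $F$ from them to the roots. Their edge sets are anticomplete
paths of $G$ from $u$ to two terminals. Shortened to meet $u$ once each, they
extend through $z_u$ to a sapling of $G(\NN)$. So only one vertex $f$ is
marked, and $u\cap X=\delta(f)$. Finally, $f$ is not a root, and
Lemma~\ref{lem:link} applied to $P$ shows that no other node gives $f$.
\end{proof}

We identify each node meeting $X$ with the corresponding vertex of $F$.

\begin{lem}\label{lem:full}
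We have $X\subseteq C$, and $X$ contains a $uv$-rung for each edge $uv$ of
$H$. The set $W$ is the set of all nodes, and $\varepsilon(x)=e(x)$ for all
$x\in X$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:link}, the nodes on a traversal cut it into rungs. So
$X\subseteq C$. Let $H'$ be the subgraph of $H$ formed by the pairs $e(x)$
with $x\in X$. Its vertices are the nodes meeting $X$, and it connects the
roots. Each edge $uv$ of $H'$ has a rung in $X$, which is a path of $F$ from
$u$ to $v$ with no node in its interior.

Suppose that $H'\ne H$. By Lemma~\ref{lem:fan}, $H$ is connected, so it has an
edge $uw$ outside $H'$ with $u$ in $H'$. If $w$ is not in $H'$, continue along
a path of its fan that avoids $u$, until $H'$ is reached. We get a path of $H$
between distinct nodes $u,v$ of $H'$ with no edge or internal node in $H'$.
Choose a rung for each of its edges. By \ref{C2}, their union is an induced
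path $Y$ of $G-X$. The only edges between $Y$ and $X$ join the first vertex of
$Y$ to all of $u\cap X=\delta(u)$ and the last to all of
$v\cap X=\delta(v)$. If $Y$ is a single vertex, then $uv$ is not an edge of
$H'$, so $u$ and $v$ are nonadjacent in $F$. Thus $Y$ is an ear, a
contradiction. Hence $H'=H$. Replacing the edges of fans in $H$ by rungs in
$X$ now shows that every node is in $W$.

Let $K$ be a component of $F$ minus the nodes. Since $F$ is simple, two edges
meeting at a vertex of $K$ share no node. By \ref{C2} they have the same pair.
So all edges with an end in $K$ have the same pair $uv$, and the neighborhood
of $K$ is contained in $\{u,v\}$. By \ref{S2} it equals $\{u,v\}$. Therefore
no vertex of $K$ has a fan, and $\varepsilon=e$ on these edges. An edge $x$
joining two nodes $u,v$ has $\lambda(x)=uv$, so $e(x)=uv=\varepsilon(x)$.
\end{proof}

\subsection{Steps~\ref{B2} and~\ref{B3} find the chart}

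\begin{lem}\label{lem:mu}
We have $\mu(y)=\lambda(y)$ for all $y\in C$.
\end{lem}

\begin{proof}
By \ref{C2} and Lemma~\ref{lem:full}, every $y\in C$ satisfies
\begin{equation}\label{eq:sigma}
\Sigma(y)\setminus\{e(y)\}
 =\{p\in E(H):p\cap\lambda(y)\ne\varnothing\}\setminus\{e(y)\}.
\end{equation}
A terminal lies in no triangle of $G$, and so in no node except its root. Let
$y$ be a nonterminal. Then $\lambda(y)$ contains no root, so its nodes have
degree at least three in $H$ by Lemma~\ref{lem:fan}.

If $\lambda(y)=\varnothing$, then $|\Sigma(y)|\le1$, so the minimum cover is
empty or not unique. If $\lambda(y)=\{u\}$, then $\Sigma(y)$ consists of at
least two edges at $u$, so $\{u\}$ is the unique minimum cover. If
$\lambda(y)=uv$, then $\{u,v\}$ is a cover. Suppose that $Z$ is another cover
with $|Z|\le2$. By~\eqref{eq:sigma}, every edge of $H$ leaving the nonempty
set $\{u,v\}\setminus Z$ ends in $Z$. This contradicts Lemma~\ref{lem:fan}.
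\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:read}]
We first show that no vertex outside $C$ is assigned a pair. Let $D$ be a
component of $G-C$. Since $N(D)\subseteq U$ has no blanks, any block meeting
$D$ lies in $D\cup N(D)$. Since $X\subseteq C$, we have
$\Sigma(y)\subseteq\{e(x):x\in N(D)\}$ for all $y\in D$. By \ref{C3}, there
are two cases.

Case 1: \emph{$N(D)$ is contained in a node $u$.} For $y\in D$, all pairs in
$\Sigma(y)$ contain $u$, so $\mu(y)\subseteq\{u\}$. Thus $D$ has no double,
and all singles in $D\cup N(D)$ have value $\{u\}$. No block meeting $D$ is
accepted.

Case 2: \emph{the sets $\lambda(x)$ with $x\in N(D)$ are the three edges of a
triangle of $H$.} For $y\in D$, the set $\Sigma(y)$ is a subset of these three
edges. No such subset has a unique minimum cover of size two, so $D$ has no
double. As $N(D)$ consists of doubles, a block meeting $D$ lies inside $D$. It
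has no terminal, and its sets $\Sigma(y)$ contain at most three pairs in all.
So it is not accepted.

It remains to consider the blocks inside $C$ whose singles have more than one
value. By Lemmas~\ref{lem:mu} and~\ref{lem:rung}(\ref{r2}), these are exactly
the two-vertex rungs and the spanning components with their adjacent singles.
On such a block, $e$ has a constant value $uv$, and the singles take exactly
the values $\{u\}$ and $\{v\}$. If $u$ or $v$ is a root, the block contains a
terminal. Otherwise, by~\eqref{eq:sigma}, its sets $\Sigma(y)$ contain two
edges at $u$ and two at $v$, all different from $uv$. Either way the block is
accepted with the correct pair.

These blocks contain all blanks of $C$ and, by
Lemma~\ref{lem:rung}(\ref{r1}), all singles of $C$. Each double $y$ receives
$\mu(y)=\lambda(y)=e(y)$. So Subroutine B returns $(C,e,\lambda)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

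Like Algorithm A of~\cite{LLT}, our algorithm reports that a sapling exists
without necessarily constructing one. A negative answer comes with a checked
chart.

Apart from $O(m)$ updates of one spanning forest, the algorithm takes
$O(m\log n)$ time. The recoloring that~\cite[\S7]{LLT} identifies as a second
$O(m\log^2 n)$ bottleneck does not occur here. We do not know whether a
skeleton without ears can be built in linear time.

\end{document}
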